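\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,algorithm,algpseudocode}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\E{\mathbb{E}}\def\Prob{\mathbb{P}}
\def\calH{\mathcal{H}}\def\calP{\mathcal{P}}\def\calS{\mathcal{S}}
\def\calI{\mathcal{I}}\def\calT{\mathcal{T}}\def\calO{\mathcal{O}}
\def\va{\bm a}\def\vu{\bm u}\def\vv{\bm v}\def\vw{\bm w}\def\vx{\bm x}\def\vy{\bm y}
\def\mA{\bm A}\def\mL{\bm L}\def\mM{\bm M}\def\mP{\bm P}\def\mR{\bm R}
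\def\mU{\bm U}\def\mV{\bm V}\def\mX{\bm X}\def\mY{\bm Y}\def\mZ{\bm Z}
\def\tran{\mathsf{T}}\def\tranH{\mathsf{H}}\def\eps{\varepsilon}
\newcommand{\fro}[1]{\left\|#1\right\|_{\mathsf F}}
\newcommand{\hn}[1]{\left\|#1\right\|_{\calH}}
\newcommand{\sn}[1]{\left\|#1\right\|_{\infty}}

\begin{document}
\title{Blind Super-Resolution at the Prony Limit\\ with Unknown Space-Varying Point Spread Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifting methods for blind super-resolution place the point spread functions in a known random subspace of dimension $s$, and their guarantees for $r$ point sources need at least $sr$ samples. We show that the subspace can be dispensed with when the sources are random and the point spread function varies analytically over the field of view. From a single snapshot of $(2+\eps)r$ low-frequency samples, a non-convex algorithm recovers all locations, amplitudes and point spread functions in polynomial time. The error is $\exp(-r^{c})$ plus a polynomial multiple of the noise. The sources lie off the grid, no separation is imposed, and each point spread function may overlap polynomially many others. For real amplitudes the constant $2$ cannot be lowered even if the point spread functions are known. Thus, to leading order, blindness costs no samples.
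\end{abstract}

\section{Introduction}
An imaging device blurs each point source by a point spread function (PSF) and retains only low frequencies. Blind super-resolution asks for the sources when the PSFs are unknown. In applications the PSF usually depends on the position of the source: a seismic wavelet changes with travel time \cite{margrave}, and the aberrations of a microscope change across the field of view \cite{debarnot}. When a common PSF is known, Prony's method recovers $r$ sources from $2r$ Fourier samples, and stable methods are available for separated sources \cite{candes,moitra}.

The blind problem needs prior information on the PSFs. The standard prior is a known $s$-dimensional subspace, which turns the problem into the recovery of a structured matrix. Chi \cite{chi} treated a shared PSF in this way. Yang, Tang and Wakin \cite{yang} and Chen, Gao, Mao and Wei \cite{vhl} allowed different PSFs and obtained convex recovery from $sr$ samples, up to logarithmic factors. Mao and Chen \cite{mao} proved that projected gradient descent on the vectorized Hankel lift converges linearly from order $s^2r^2\log^2(sn)$ samples, and the iteration complexity was reduced in \cite{simpler}. In all these results the subspace is \emph{random}, so that the PSFs resemble noise spread over the whole field of view.

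The PSFs of a physical instrument are different. They are concentrated near the source and change slowly with its position, and no random subspace is supplied with them. This paper asks whether these two properties suffice for efficient recovery, and how many samples are lost by not knowing the PSFs.

\subsection{Comparisons with Related Work and Main Contributions}
Our starting point is \cite{mao}. We keep its observation model, its use of low rank Hankel matrices, and its division of the analysis into initialization and local convergence. We replace the subspace by a smoothness assumption and take the sources to be random, as they are in the experiments of \cite{mao}. The two sets of hypotheses are not nested, since the subspace model allows deterministic sources with unrelated PSFs. Recent near-optimal guarantees for non-convex Hankel recovery \cite{wu} concern known Gaussian measurements and do not apply here.

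Localized PSFs have been analyzed under other restrictions. Debarnot and Weiss \cite{debarnot} identify space-varying operators off the grid, from a known subspace of operators and from \emph{isolated} sources. For a single filter of length $p$ and sources \emph{on a grid}, Kuo, Lau, Zhang and Wright \cite{kuo} obtain exact recovery when the filter is incoherent and the fraction of nonzero entries is at most of order $p^{-1/2}/\log^2p$. Sun and Donoho \cite{sun} allow a constant fraction on a grid, given a good enough initial guess of the inverse filter.

Several of our tools are classical. The estimation of a phase from higher-order moments goes back at least to Lii and Rosenblatt \cite{lii}. Our iteration is a Newton-type method for a rank constraint in the spirit of \cite{fno,schost}, and the last step is the matrix pencil method \cite{hua}. The singular values of random Vandermonde matrices were studied in \cite{tucci}, and the estimate we need is proved with Blaschke products as in the theory of interpolation \cite{garnett}.

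The contributions are as follows. Firstly, we give a polynomial-time algorithm that recovers the sources and a nonparametric, space-varying family of PSFs from $(2+\eps)r$ samples. We know of no earlier guarantee for densely overlapping sources with unknown space-varying PSFs, at any constant oversampling. Secondly, we show that the constant $2$ is optimal for real amplitudes. Lastly, the convergence proof does not need the initial error to be smaller than the least nonzero singular value of the Hankel matrix. It uses only that few singular values are small, together with an identifiability inequality that holds at every density below the Prony limit.

\subsection{Organization and Notation}
Section \ref{sec:model} describes the model, Section \ref{sec:alg} the algorithm, and Section \ref{sec:main} the guarantees. Section \ref{sec:proof} contains the proofs, and Section \ref{sec:end} lists open questions.

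We write $\T=\R/\Z$ and $e(t)=e^{2\pi\imath t}$. For a matrix $\mA$, the symbols $\mA^\tran$, $\overline{\mA}$, $\mA^\tranH$ and $\mA^\dagger$ denote its transpose, conjugate, conjugate transpose and pseudoinverse. Its spectral, Frobenius and nuclear norms are $\|\mA\|$, $\fro{\mA}$ and $\|\mA\|_*$. For a function $F(\tau,\xi)$, we let $\partial F(\tau,0)$ be the average of its two one-sided derivatives in $\xi$ at $\xi=0$.

Let $\vv=(v_j)_{j\in\Z}$ be a bounded sequence and let $(\calS\vv)_j=v_{j+1}$. For an integer $N$ fixed in Section \ref{sec:alg}, define
\[
\calH(\vv)=\frac1N\big(v_{i+j-N+1}\big)_{0\le i,j<N},\qquad \hn{\vv}=\sup_{s\in\Z}\|\calH(\calS^s\vv)\|.
\]
This norm is invariant under shifts and under modulations $v_j\mapsto e(j\theta)v_j$, and $N^{-1}\sn{\vv}\le\hn{\vv}\le\sn{\vv}$.

\section{Problem formulation}\label{sec:model}
There are $r$ sources with locations $\tau_k\in\T$ and amplitudes $d_k\in\C$, and the image is $\sum_kd_kg_k(t-\tau_k)$. We observe its Fourier coefficients up to the cutoff frequency $n$. The PSF $g_k$ is determined by the location, so we write its $j$th Fourier coefficient as $G(\tau_k,j/n)$ for an unknown function $G$ on $\T\times[-1,1]$. The $2n+1$ samples are
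\begin{equation}\label{eq:model}
y_j=\sum_{k=1}^rd_k\,G(\tau_k,j/n)\,e(-j\tau_k)+\zeta_j,\qquad |j|\le n.
\end{equation}
The noise $\bm\zeta$ is arbitrary, and we measure it by
\[
\nu=\frac1n\max_{t\in\T}\Big|\sum_{|j|\le n}\zeta_je(jt)\Big|\le 3\sn{\bm\zeta}.
\]
For white Gaussian noise of variance $\sigma^2$, one has $\nu=\calO(\sigma\sqrt{\log n/n})$ with high probability. A single parameter $K\ge2$ controls both the PSFs and the amplitudes.

\begin{assumption}\label{as:psf}
The function $G$ is continuous and has the following properties.
\begin{enumerate}
\item[(i)] For $I=[-1,0]$ and for $I=[0,1]$, the restriction of $G$ to $\T\times I$ extends holomorphically to $\{|\Im\tau|<1/K\}\times\{\dist(\xi,I)<1/K\}$, with modulus at most $K$.
\item[(ii)] $|G|\ge1/K$ on $\T\times[-1,1]$.
\item[(iii)] $G(\tau,0)=1$ and $\partial G(\tau,0)=0$ for all $\tau$.
\end{enumerate}
\end{assumption}

\begin{remark}
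If $g_k(t)=n\psi(\tau_k,nt)$, then $G(\tau,\xi)=\int\psi(\tau,u)e(-\xi u)\,du$. Condition (i) holds when $\psi$ is holomorphic in $\tau$ on the strip and $\int|\psi(\tau,u)|e^{2\pi|u|/K}du\le K$. A PSF may therefore be of order $K$ Rayleigh lengths wide. We allow a corner at $\xi=0$ in order to include diffraction patterns such as $\mathrm{sinc}^2$, on a band that stops short of the optical cutoff. Condition (ii) excludes nulls inside the band. For real PSFs, (iii) says that $d_k$ is the total flux and $\tau_k$ is the centroid. Some such convention is necessary, because rescaling and translating $g_k$ has the same effect as changing $d_k$ and $\tau_k$.
\end{remark}

\begin{assumption}\label{as:src}
The locations $\tau_k$ are independent and uniform on $\T$. The amplitudes $d_k$ are independent and identically distributed, independent of the locations, and satisfy $1/K\le|d_k|\le1$ and $\E|d_k-\E d_k|^2\ge1/K$.
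\end{assumption}

The law of the amplitudes is unknown. They may be positive, signed or complex. Put $z_k=e(-\tau_k)$ and let $\vx^\natural$ be the unblurred sequence $x^\natural_j=\sum_kd_kz_k^j$, $j\in\Z$. With $\va_k=N^{-1/2}(1,z_k,\dots,z_k^{N-1})^\tran$ and $\mV=[\va_1\ \cdots\ \va_r]$, we have
\begin{equation}\label{eq:vand}
\mZ^\natural:=\calH(\vx^\natural)=\mV\diag(d_kz_k^{1-N})\mV^\tran,\qquad \hn{\vx^\natural}\le\|\mV\|^2 .
\end{equation}
For $r<N$ this matrix is singular, and we shall identify $G$ from that fact.

\section{Algorithm: fourth moments and Hankel Gauss--Newton steps}\label{sec:alg}
Given $\eps\in(0,1/2)$ and a large integer $B=B(\eps)$, set
\begin{equation}\label{eq:par}
D=\lfloor n^{\eps/(100B)}\rfloor,\qquad N=n-5D^2,\qquad h=\lceil nD^{-B}\rceil,\qquad \ell=\lceil nD^{-3B}\rceil .
\end{equation}
Let $\calP_D$ be the space of continuous functions $F(\tau,\xi)=\sum_{|m|\le D}F_m(\xi)e(-m\tau)$ in which each $F_m$ is a polynomial of degree at most $D$ on $[-1,0]$ and on $[0,1]$. Let $\calP_D^0$ be the subspace on which $F(\tau,0)=\partial F(\tau,0)=0$. Note that $\calP_D\cdot\calP_D^0\subset\calP_{2D}^0$. Norms of such functions are taken over $\T\times[-1,1]$. We extend them to $\xi\in\R$, with period $4$, by reflection at $\pm1$, and define the banded operator
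\[
(\Op(F)\vv)_j=\sum_mF_m(j/n)\,v_{j+m}.
\]
Then $(\Op(F)\vx^\natural)_j=\sum_kd_kF(\tau_k,j/n)z_k^j$, so $\Op(F)$ applies the space-varying blur $F$.

\paragraph{Initialization.} Let $\mY_u=\ell^{-1}(y_{u+i+j})_{0\le i,j<\ell}$. For the integers $p$ such that $u_p=(2p+1)h$ satisfies $|u_p|\le n-3h$, compute
\begin{equation}\label{eq:T}
T_p(\tau)=\sum_{|m|\le4D}e(m\tau)\,\tr\big(\mY_{u_p-2h+m}\mY_{u_p}^\tranH\mY_{u_p+2h}\mY_{u_p}^\tranH\big).
\end{equation}
Define $\varphi_p(\tau)$ by $\varphi_{-1}=\varphi_0=0$ and $\varphi_{p+1}-2\varphi_p+\varphi_{p-1}=\arg T_p\in(-\pi,\pi]$. At the grid points $\tau\in n^{-1}\Z$ and $\xi_p=u_p/n$, put
\begin{equation}\label{eq:Gt}
\widetilde G(\tau,\xi_p)=|T_p(\tau)/T_0(\tau)|^{1/4}e^{\imath\varphi_p(\tau)},
\end{equation}
and extend $\widetilde G$ to $\T\times[-1,1]$ by its value at the nearest grid point.

\begin{algorithm}[h]
\caption{Blind super-resolution without a subspace}\label{alg}
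\begin{algorithmic}
\State Input: $\vy$ (extended by zero), $n$, $r$, $\eps$
\State $G_0=$ the $L^2$ projection of $\widetilde G$ onto $1+\calP_D^0$
\State $q=$ the $L^2$ projection of $1/\widetilde G$ onto $\calP_D$;\quad $\vx^0=\Op(q)\vy$
\For{$t=0,\dots,D-1$}
\State $\vv=\vx^t+\Op(q)\big(\vy-\Op(G_t)\vx^t\big)$
\State $\mL,\mR=$ the projectors onto the orthogonal complements of the
\State \qquad\quad $r$ leading left and right singular vectors of $\calH(\vv)$
\State $\delta_t=\arg\min_{\delta\in\calP_D^0}\fro{\mL\,\calH\big(\vv-\Op(q\delta)\vv\big)\mR}$
\State $G_{t+1}=G_t+\delta_t$;\quad $\vx^{t+1}=\vv-\Op(q\delta_t)\vv$
\EndFor
\State Output: $\widehat G=G_D$, and $\{\widehat\tau_k,\widehat d_k\}$ extracted from $\vx^D$
\end{algorithmic}
\end{algorithm}

\paragraph{Iteration.} In Algorithm \ref{alg}, the sequence $\vv$ is approximately $\vx^\natural+\Op(q\Delta)\vx^\natural$, where $\Delta$ is the current error in $G$. The projectors nearly annihilate $\calH(\vx^\natural)$, so a linear least squares problem reveals $\Delta$.

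\paragraph{Extraction.} Let $\mU$ contain the $r$ leading left singular vectors of $\calH(\vx^D)$, and let $\widehat z_k$ be the eigenvalues of
\begin{equation}\label{eq:pencil}
\big(\mU^\tranH\calH(\calS\vx^D)\big)\big(\mU^\tranH\calH(\vx^D)\big)^\dagger .
\end{equation}
Set $\widehat\tau_k=-\arg(\widehat z_k)/2\pi$, and fit $\sum_k\widehat d_ke(-j\widehat\tau_k)$ to $x^D_j$, $0\le j<N$, by least squares.

Each iteration needs one singular value decomposition and one least squares problem in $\calO(D^2)$ unknowns. The total cost is $\calO(n^{3+\eps})$ arithmetic operations, if a matrix decomposition is counted as $\calO(n^3)$.

\section{Main result}\label{sec:main}
\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$ there are positive constants $B,c_0,C_0,n_0$, depending only on $\eps$, with the following property. Suppose that $n\ge n_0$, that
\[
\eps n\le r\le(1-\eps)n,
\]
and that Assumptions \ref{as:psf} and \ref{as:src} hold with $K\le n^{c_0}$. With probability at least $1-n^{-c_0}$ over the sources, for every noise with $\nu\le n^{-\eps}$, Algorithm \ref{alg} returns $\widehat G$ such that
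\begin{equation}\label{eq:mainG}
\|\widehat G-G\|_\infty\le n^{\eps}\nu+\exp(-n^{c_0}).
\end{equation}
If moreover $\nu\le n^{-C_0}$, then after relabeling, every $k$ satisfies
\begin{equation}\label{eq:mainS}
|\widehat\tau_k-\tau_k|+|\widehat d_k-d_k|+\|\widehat G(\widehat\tau_k,\cdot)-G(\tau_k,\cdot)\|_\infty\le n^{C_0}\nu+\exp(-n^{c_0}).
\end{equation}
\end{theorem}

The upper bound on $r$ cannot be relaxed.

\begin{proposition}\label{prop:low}
Fix $\eps,c,C,K>0$ and let $(1+\eps)n\le r\le n/\eps$. Suppose that $G\equiv1$ is known, and that the sources are as in Assumption \ref{as:src} with real amplitudes whose law has a density bounded by $K$. There is a noise with $\nu\le\exp(-n^c)$ under which every estimator achieves $\max_k(|\widehat\tau_k-\tau_k|+|\widehat d_k-d_k|)\le n^C\nu+\exp(-n^c)$, up to relabeling, with probability tending to zero.
\end{proposition}

\begin{remark}
The number of samples is $2n+1$, so Theorem \ref{thm:main} covers every fixed oversampling of Prony's bound $2r$. It involves no subspace dimension and no logarithm. The restriction $r\ge\eps n$ is harmless. If there are fewer sources, one keeps the frequencies $|j|\le2r$, on which Assumption \ref{as:psf} holds with the same $K$, and applies the theorem with $2r$ in place of $n$.
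\end{remark}

\begin{remark}
The samples typically have size $\sqrt n$ when $K$ is bounded. Hence \eqref{eq:mainG} tolerates white noise that is smaller than the signal by only a factor $n^{\eps}\sqrt{\log n}$. The bound \eqref{eq:mainS} asks for much less noise because it resolves every source, including the closest pair, whose distance is typically of order $n^{-2}$.
\end{remark}

\begin{remark}
Some error must remain at $\nu=0$, because $G$ ranges over an infinite-dimensional class. Take $G\equiv1$ and move the sources very slightly, obtaining a sequence $\vx'$. There is a polynomial in $\xi$, close to $1$, that satisfies Assumption \ref{as:psf} and takes the value $x^\natural_j/x'_j$ at $j/n$ for $0<|j|\le n$. The two configurations produce the same data.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The constants $c,C,C_1,\dots$ are positive and depend only on $\eps$, \emph{not} on $B$. The values of $c$ and $C$ may change between lines. We choose $B$ large in terms of finitely many of these constants, then $c_0\le\eps/(1000B)$, and then $n_0$. Thus $K\le D^{1/8}$, and a factor $D^C$ absorbs constants and powers of $K$ and $\log n$. An event has \emph{high probability} if it depends only on the sources and has probability at least $1-n^{-c}$. Almost surely the $z_k$ are distinct. Also $r\le(1-\eps/2)N$. Standard auxiliary facts are collected in Section \ref{sec:aux}.

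We first remove the approximation error and the edges of the band. Lemma \ref{lem:approx} gives $G^\circ\in1+\calP_D^0$ with $\sn{G-G^\circ}\le e^{-\sqrt D}$. Define $\bm\zeta'$ to be $\vy-\Op(G^\circ)\vx^\natural$ on $|j|\le n$ and zero elsewhere. A Hankel matrix $(\zeta_{i+j+s})$ has spectral norm at most $n\nu$, so
\begin{equation}\label{eq:nu}
\hn{\bm\zeta'}\le\nu':=2\nu+ne^{-\sqrt D},\qquad \nu'+n^{-1/4}\le D^{-20B}.
\end{equation}
The initialization uses only the observed samples, and $\Op(F)$ has bandwidth $D$ for $F\in\calP_D$. By induction on $t\le D$, neither $G_t$ nor the entries $x^t_j$ with $|j|\le n-D-4Dt$ depend on how $\vy$ is extended. This range contains $|j|\le N$, so the output does not depend on the extension either. We may therefore assume that
\begin{equation}\label{eq:ext}
\vy=\Op(G^\circ)\vx^\natural+\bm\zeta'\quad\text{on all of }\Z .
\end{equation}
Put $E_t=\sn{G_t-G^\circ}+\hn{\vx^t-\vx^\natural}$. The theorem follows from three lemmas.

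\begin{lemma}\label{lem:init}
With high probability, $\|\mV\|^2\le D$ and $E_0+\sn{qG^\circ-1}\le D^{C_1-B}$.
\end{lemma}

\begin{lemma}\label{lem:local}
With high probability, $E_{t+1}\le\frac12E_t+D^C\nu'$ for $0\le t<D$.
\end{lemma}

\begin{lemma}\label{lem:extract}
With high probability the following holds. If $E_D\le n^{-C}$, then after relabeling $|\widehat\tau_k-\tau_k|+|\widehat d_k-d_k|\le n^CE_D$ for all $k$.
\end{lemma}

Indeed, the first two lemmas give $E_D\le2^{-D}+D^C\nu'$, which implies \eqref{eq:mainG}. The third lemma and the Lipschitz bound $D^C$ for $G$ then give \eqref{eq:mainS}.

\subsection{Proof of Lemma \ref{lem:init}}
The bound on $\|\mV\|$ is part of Lemma \ref{lem:conc}. Consider first the traces in \eqref{eq:T} with $\vy$ replaced by $\vy^\circ=\Op(G^\circ)\vx^\natural$.

\paragraph{Expectation.} The trace with indices $(p,m)$ is the average of $y^\circ_{j_1}\overline{y^\circ_{j_2}}y^\circ_{j_3}\overline{y^\circ_{j_4}}$ over $0\le i_1,\dots,i_4<\ell$, where
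\[
j_1=u_p-2h+m+i_1+i_2,\quad j_2=u_p+i_2+i_3,\quad j_3=u_p+2h+i_3+i_4,\quad j_4=u_p+i_4+i_1 .
\]
The four numbers $j_1,-j_2,j_3,-j_4$ sum to $m$. They lie within $2\ell+4D$ of $h$ times
\[
2p-1,\quad -(2p+1),\quad 2p+3,\quad -(2p+1).
\]
No nonempty proper subfamily of these four odd integers sums to zero. Hence every nonempty proper partial sum of $j_1,-j_2,j_3,-j_4$ exceeds $3D$ in modulus.

Expand the product into a sum over four sources. If some source occurs in one, two or three of the factors, integration over its location gives zero, because $G^\circ$ has degree $D$ in $\tau$. Only the terms with a single source remain. With $\rho=r\E|d_1|^4\ge nD^{-C}$, the expectation of the product is therefore
\[
\rho\int_\T G^\circ(\tau,j_1/n)\overline{G^\circ(\tau,j_2/n)}G^\circ(\tau,j_3/n)\overline{G^\circ(\tau,j_4/n)}\,e(-m\tau)\,d\tau .
\]
Replacing the four frequencies by $\xi_{p-1},\xi_p,\xi_{p+1},\xi_p$ changes the integral by at most $D^{C-3B}$. It then becomes the $m$th Fourier coefficient of $G^\circ(\tau,\xi_{p-1})G^\circ(\tau,\xi_{p+1})\overline{G^\circ(\tau,\xi_p)}^{\,2}$, which has degree at most $4D$ in $\tau$.

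\paragraph{Fluctuation and noise.} Each $\mY_u$ is $N/\ell\le D^{3B}$ times a submatrix of some $\calH(\calS^s\vy)$. By Lemmas \ref{lem:calc} and \ref{lem:conc}, each noiseless trace has variance at most $nD^{C+24B}$. There are at most $D^{C+B}$ traces. By Chebyshev's inequality, with high probability all of them are within $n^{3/4}$ of their means. Restoring $\bm\zeta'$ changes each trace by at most $nD^{C+12B}\nu'$. Using \eqref{eq:nu} and $|G|\ge1/K$, we obtain, uniformly in $p$ and $\tau$,
\begin{equation}\label{eq:Tp}
T_p(\tau)=\rho\exp\big(\Phi_{p-1}+\Phi_{p+1}+2\overline{\Phi_p}+\calO(D^{C-3B})\big).
\end{equation}
Here $\Phi_p=\Phi(\tau,\xi_p)$, and $\Phi=\log G$ is the branch that is continuous in $\xi$ and vanishes at $\xi=0$.

\paragraph{Recovering $\Phi$.} By Cauchy's estimates, the first two $\xi$-derivatives of $\Phi$ are at most $D^C$ on each half of the band. Hence \eqref{eq:Tp} gives
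\[
\tfrac14\log|T_p/T_0|=\Re\Phi_p+\calO(D^{C-B}),\qquad
\arg T_p=\Im(\Phi_{p-1}-2\Phi_p+\Phi_{p+1})+\calO(D^{C-3B}).
\]
There is no ambiguity of $2\pi$, since the last expression is $\calO(D^{C-B})$. The errors $\omega_p=\varphi_p-\Im\Phi_p$ thus have second differences $\calO(D^{C-3B})$, and $\omega_0=\calO(D^{C-B})$. Since $\partial\Phi(\tau,0)=0$, Taylor's formula gives
\[
|\omega_0-\omega_{-1}|\le|\Phi(\tau,h/n)-\Phi(\tau,-h/n)|\le D^{C-2B}.
\]
Summing twice over $|p|\le D^B$ yields $\omega_p=\calO(D^{C-B})$. It follows that $\|\widetilde G-G\|_\infty+\|1/\widetilde G-1/G\|_\infty\le D^{C-B}$.

Orthogonal projections do not increase $L^2$ distances. Let $q^\circ$ be the approximant of $1/G$ from Lemma \ref{lem:approx}. Lemma \ref{lem:calc}(a) gives $\sn{G_0-G^\circ}+\sn{q-q^\circ}\le D^{C-B}$, and hence $\sn{qG^\circ-1}\le D^{C-B}$. Finally,
\[
\vx^0-\vx^\natural=(\Op(q)\Op(G^\circ)-\calI)\vx^\natural+\Op(q)\bm\zeta'
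\]
has norm at most $D^{C-B}$ by Lemma \ref{lem:calc}(b,c). \qed

\subsection{Proof of Lemma \ref{lem:local}}
We use two key lemmas, proved in Sections \ref{sec:count} and \ref{sec:ident}.

\begin{lemma}\label{lem:count}
Let $\eps\in(0,1)$ and $k\le(1-\eps)M$. Let $\mV$ be the $M\times k$ matrix with columns $M^{-1/2}(1,z_i,\dots,z_i^{M-1})^\tran$, where the $z_i$ are independent and uniform on the unit circle. Then, for all $\eta\in(0,1)$,
\[
\E\,\#\{i\le k:\sigma_i(\mV)\le\eta\}\le Ck\eta^{c}.
\]
\end{lemma}

Let $\mP$ be the projector onto the orthogonal complement of $\va_1,\dots,\va_r$. By \eqref{eq:vand}, the projectors onto the left and right null spaces of $\mZ^\natural$ are $\mP$ and $\overline\mP$.

\begin{lemma}\label{lem:ident}
With high probability, every $F\in\calP_{2D}^0$ satisfies
\[
\fro{\mP\,\calH(\Op(F)\vx^\natural)\,\overline\mP}\ge\sqrt n\,D^{-C}\sn F .
\]
\end{lemma}

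Put $\eta=D^{-B/2}$, and let $r_\eta$ be the number of nonzero singular values of $\mZ^\natural$ that are at most $\eta$. Suppose that $\mV$ has $r'$ singular values at most $\sqrt{K\eta}$, and let $\bm\Sigma$ be its $r\times r$ diagonal matrix of singular values. The nonzero singular values of $\mZ^\natural$ are those of $\bm\Sigma\mA\bm\Sigma$ for a matrix $\mA$ with $\|\mA^{-1}\|\le K$. The inverse of this product is a matrix of norm less than $1/\eta$ plus a matrix of rank at most $2r'$. Hence $r_\eta\le2r'$. By Lemma \ref{lem:count} and Markov's inequality, with high probability
\begin{equation}\label{eq:reta}
r_\eta\le nD^{-cB}.
\end{equation}
We work on this event and on the events of Lemmas \ref{lem:init} and \ref{lem:ident}. Assume inductively that $E_t\le D^{C_1-B}$, and write $\Delta=G^\circ-G_t\in\calP_D^0$.

\paragraph{Linearization.} By \eqref{eq:ext},
\begin{align*}
\vv-\vx^\natural-\Op(q\Delta)\vx^\natural
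={}&(\calI-\Op(q)\Op(G_t))(\vx^t-\vx^\natural)\\
&+(\Op(q)\Op(\Delta)-\Op(q\Delta))\vx^\natural+\Op(q)\bm\zeta' .
\end{align*}
Since $\sn{1-qG_t}\le D^{C-B}$, Lemma \ref{lem:calc} bounds the norm of the right side by $D^{C-B}E_t+D^C\nu'$. Consequently
\begin{equation}\label{eq:b}
b:=\hn{\vv-\vx^\natural}\le D^C(E_t+\nu')\le D^{C-B}.
\end{equation}
Subtracting $\Op(q\Delta)(\vv-\vx^\natural)$ shows that $\vw:=\vv-\Op(q\Delta)\vv-\vx^\natural$ satisfies
\begin{equation}\label{eq:w}
\hn\vw\le D^{C-B}E_t+D^C\nu'.
\end{equation}

\paragraph{The projectors.} Put $\chi=b/\eta+\sqrt{r_\eta/n}$. By \eqref{eq:reta} and \eqref{eq:b}, $\chi\le D^{C-cB}$. Weyl's inequality gives $\|\mL\calH(\vv)\|=\|\calH(\vv)\mR\|\le b$, so $\|\mL\mZ^\natural\|$ and $\|\mZ^\natural\mR\|$ are at most $2b$. Split $\mZ^\natural=\mZ_1+\mZ_2$ according to whether the singular values exceed $\eta$. Then $\mL\mZ_1\mR=(\mL\mZ^\natural)\mZ_1^\dagger(\mZ^\natural\mR)$ has norm at most $4b^2/\eta$. The matrix $\mL\mZ_2\mR$ has norm at most $2b$ and rank at most $r_\eta$. Therefore
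\begin{equation}\label{eq:bias}
\fro{\mL\mZ^\natural\mR}\le4\sqrt n\,b\chi .
\end{equation}
Let $\mU_1,\mU_2$ hold the left singular vectors of $\mZ_1,\mZ_2$. Then $\|\mL\mU_1\|\le2b/\eta$. Since $\mL$ and $\mP$ have equal rank,
\[
\fro{\mL-\mP}^2=2\fro{\mL\mU_1}^2+2\fro{\mL\mU_2}^2\le8n\chi^2 .
\]
The same bound holds for $\mR-\overline\mP$.

\paragraph{The least squares step.} Define the linear map $\calT\delta=\mL\calH(\Op(q\delta)\vv)\mR$ on $\calP_D^0$. We have $q\delta\in\calP_{2D}^0$ and $|q|\ge1/(4K)$. Replace $\vv,\mL,\mR$ by $\vx^\natural,\mP,\overline\mP$ and apply Lemma \ref{lem:ident}. For $B$ large, this gives
\[
\fro{\calT\delta}\ge\sqrt n\,\big(D^{-C}-D^C(b+\chi)\big)\sn\delta\ge\tfrac12\sqrt n\,D^{-C}\sn\delta .
\]
By the definition of $\delta_t$, the matrix $\calT(\delta_t-\Delta)$ is the orthogonal projection of $\mL\calH(\vx^\natural+\vw)\mR$ onto the range of $\calT$. Hence \eqref{eq:b}, \eqref{eq:w} and \eqref{eq:bias} yield
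\[
\sn{\delta_t-\Delta}\le D^C\big(b\chi+\hn\vw\big)\le D^{C-cB}E_t+D^C\nu'.
\]
Now $G_{t+1}-G^\circ=\delta_t-\Delta$ and $\vx^{t+1}-\vx^\natural=\vw-\Op(q(\delta_t-\Delta))\vv$. Thus $E_{t+1}\le D^{C-cB}E_t+D^C\nu'$. For $B$ large this is the asserted inequality. By \eqref{eq:nu} it also gives $E_{t+1}\le D^{C_1-B}$, which closes the induction. \qed

\subsection{Proof of Lemma \ref{lem:count}}\label{sec:count}
Denote the columns by $\va_i$. It suffices to find a random set $S$ of indices with $\E|S^c|\le Ck\eta^c$ such that each $\va_i$, $i\in S$, is at distance at least $\sqrt\eta$ from the span of the other columns in $S$. Indeed, the trace of $(\mV_S^\tranH\mV_S)^{-1}$ is the sum of the inverse squares of these distances, so it is at most $k/\eta$. Thus $\mV_S$ has at most $k\eta$ singular values that are at most $\eta$. By interlacing, $\mV$ has at most $k\eta+|S^c|$.

\paragraph{Very small $\eta$.} Testing against the coefficients of $\prod_{l\ne i}(z-z_l)$ shows that the distance from $\va_i$ to the span of all other columns is at least $M^{-1/2}2^{-k}\prod_{l\ne i}|z_i-z_l|$. The moment of order $-1/2$ of this quantity is at most $C^M$. So the distance is less than $\sqrt\eta$ with probability at most $C^M\eta^{1/4}$. This settles the range $\eta\le e^{-C_2M}$ for a suitable $C_2$.

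\paragraph{Deleting crowded arcs.} Let $J$ be an integer with $10/\eps\le J\le M$, and put $L=M/J$. Divide the circle into $J$ equal arcs. Let $S_1$ index the points whose arc contains at most $(1-\eps/2)L$ points. Chernoff's bound gives $\Prob(i\notin S_1)\le Ce^{-cL}$. Set
\[
\gamma=10L/\eps\le M,\quad \varrho=e^{-\gamma/M},\quad w_l=\varrho^2z_l,\quad b_l(z)=\frac{z-w_l}{1-\overline{w_l}z},\quad W=\prod_{l\in S_1}b_l .
\]
On $|z|=\varrho$, the function $-\log|b_l(z)|$ is a fixed positive, even, unimodal function of $\arg z-\arg z_l$. Its mean is $\gamma/M$ by Jensen's formula. Its maximum is $\log(\varrho^{-1}+1+\varrho)<2$, so its total variation is at most $4$. The sum of its suprema over $J$ equal arcs is therefore at most $J\gamma/M+4$. Hence
\begin{equation}\label{eq:W}
-\log|W(z)|\le(1-\eps/2)L\,(J\gamma/M+4)\le\gamma-L\qquad(|z|=\varrho).
\end{equation}
Given coefficients $(\alpha_l)_{l\in S_1}$, put $u_j=\sum_l\alpha_lw_l^j$ and
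\[
U(z)=\sum_l\frac{\alpha_l}{z-w_l}=\sum_{j\ge0}u_jz^{-j-1}\qquad(|z|>\varrho^2).
\]
The product $WU$ is holomorphic on the closed unit disc, and its $H^2$ norm is $\|\vu\|_2$. Its quadratic mean on $|z|=\varrho$ is no larger. By \eqref{eq:W}, $\sum_j|u_j|^2\varrho^{-2j}\le e^{2\gamma-2L}\|\vu\|_2^2$. So the terms with $j\ge M$ contribute at most $e^{-2L}\|\vu\|_2^2$ to $\|\vu\|_2^2$, and
\[
\|\vu\|_2^2\le2\sum_{j<M}|u_j|^2\le2M\Big\|\sum_l\alpha_l\va_l\Big\|_2^2 .
\]
Let $\Pi_i=\prod_{l\ne i}|b_l(w_i)|$, where the product runs over all the points. For $i\in S_1$, the bound for point evaluation in $H^2$ gives
\[
\frac{|\alpha_i|\Pi_i}{1-\varrho^4}\le|(WU)(w_i)|\le\frac{\|\vu\|_2}{\sqrt{1-\varrho^4}} .
\]
Since $1-\varrho^4\le4\gamma/M$, the distance from $\va_i$ to the span of the other columns in $S_1$ is at least $\Pi_i/\sqrt{8\gamma}$.

\paragraph{Deleting tight clusters.} We have
\[
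|b_l(w_i)|^{-2}=1+\frac{(1-\varrho^4)^2}{\varrho^4|z_i-z_l|^2}.
\]
The function $(1+s^{-2})^{1/4}-1$ is integrable on $\R$. Integrating over $z_l$ therefore gives $\E[\,|b_l(w_i)|^{-1/2}\mid z_i]\le1+C_3\gamma/M$, and so $\E\Pi_i^{-1/2}\le e^{C_3\gamma}$. Let $S=\{i\in S_1:\Pi_i\ge e^{-4C_3\gamma}\}$. Then $\E|S^c|\le Cke^{-cL}$, and all distances within $S$ are at least $e^{-C_4L}$.

\paragraph{Choosing $J$.} Let $\eta>e^{-C_2M}$. If $\eta>e^{-2C_4}$ or $M<10/\eps$, then $\eta$ is bounded below and the lemma is trivial. Otherwise take the least integer $J\ge10/\eps$ with $e^{-C_4M/J}\ge\sqrt\eta$. Then $J\le M$. Either $J=\lceil10/\eps\rceil$ or $J-1$ violates the last inequality, and in both cases $L\ge c\log(1/\eta)$. Thus $\E|S^c|\le Ck\eta^c$. \qed

\subsection{Proof of Lemma \ref{lem:ident}}\label{sec:ident}
The test vectors will be built from polynomials that vanish at the sources but whose squares have an explicit nonzero mean.

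\begin{lemma}\label{lem:ann}
Let $\eps\in(0,1)$, $M\ge1$ and $0\le k\le(1-\eps)M$. Let $z_1,\dots,z_k$ be independent and uniform on the unit circle. There is a polynomial $\phi$ of degree less than $M$, depending on these points and vanishing at them, such that $|\phi|\le1$ on the circle and $\E\,\phi(z)^2$ is a constant at least $c$.
\end{lemma}

\begin{proof}
For $|z|=1$, let $f_k(z)$ be the squared distance from $M^{-1/2}(1,z,\dots,z^{M-1})^\tran$ to the span of the corresponding vectors at $z_1,\dots,z_k$. This is a nonzero trigonometric polynomial of degree less than $M$. It takes values in $[0,1]$ and vanishes at the $k$ points. By the Fej\'er--Riesz theorem, there is a unique polynomial $\phi$ of degree less than $M$, without zeros in the open disc, such that $|\phi|^2=f_k$ on the circle and $\phi(0)>0$. It satisfies $\phi(0)^2=\exp\int\log f_k$, where the integral is the mean over the circle.

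By uniqueness, rotating the points rotates $\phi$. Hence the polynomial $\E\phi^2$ is invariant under rotations, and it equals the constant $\E\phi(0)^2$. By Jensen's inequality this constant is at least $e^{I_k}$, where $I_k=\E\int\log f_k$.

For $M<4/\eps$ there are finitely many pairs $(M,k)$, and $\E\phi(0)^2>0$ for each. Otherwise let $k'=\lfloor(1-\eps/2)M\rfloor\ge k+\eps M/4$, and let $\mV'$ be the matrix of Lemma \ref{lem:count} with $k'$ columns. The sequence $I_i$ is nonpositive and nonincreasing. Gram--Schmidt orthogonalization and Lemma \ref{lem:count} give
\[
(k'-k)I_k\ge\sum_{i<k'}I_i=\E\log\det(\mV'^\tranH\mV')\ge-2\int_0^1\E\,\#\{i:\sigma_i(\mV')\le\eta\}\frac{d\eta}{\eta}\ge-CM .
\]
Thus $I_k\ge-C$.
\end{proof}

Fix $F\in\calP_{2D}^0$. Write $\calH(\Op(F)\vx^\natural)=\sum_kd_k\mM_k$, where $\mM_k$ is the Hankel matrix of the sequence $F(\tau_k,j/n)z_k^j$. We first show that
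\begin{equation}\label{eq:one}
\Theta(\tau):=\E\big[\,\|\mP\mM_1\overline\mP\|_{\mathsf F}\ \big|\ \tau_1=\tau\big]\ \ge\ D^{-C}\Lambda(\tau),\qquad \Lambda(\tau):=\sup_\xi|F(\tau,\xi)| .
\end{equation}

\paragraph{Second differences.} Condition on $\tau_1=\tau$, and put
\[
f_s=F\Big(\tau,\frac{s-N+1}{n}\Big),\qquad g=2\lceil nD^{-5}\rceil,\qquad \widetilde f_s=g^{-2}\sum_{0\le i,j<g}f_{s+i+j}.
\]
Let $0\le m\le N-2g$, and put $M_1=N-2g-m+1$ and $M_2=m+1$. The $r-1$ points $z_l/z_1$, $l\ge2$, are independent and uniform. Since $r\le(1-\eps)n$, their indices can be divided into two fixed groups of sizes at most $(1-\eps/4)M_1$ and $(1-\eps/4)M_2$. Lemma \ref{lem:ann} gives independent polynomials $\phi_1,\phi_2$ for the two groups. Define
\[
\phi(z)=\phi_1(z)\,z^m\,\overline{\phi_2(1/\overline z)},\qquad \alpha(z)=(1-z^g)\,\frac1g\sum_{0\le i<g}z^i .
\]
The polynomial $\phi$ has degree at most $N-2g$, vanishes at all $r-1$ points, and is bounded by $1$ on the circle. By independence, $\E\phi(z)^2=\kappa z^{2m}$ with $\kappa\ge c$.

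Let $\vu\in\C^N$ be the coefficient vector of $(\phi\alpha)(z/z_1)$. Since $\alpha(1)=0$, this polynomial vanishes at every $z_k$. Hence $\vu^\tran\mP=\vu^\tran$ and $\overline\mP\vu=\vu$. Parseval's identity gives $\|\vu\|_2^2\le2/g$. Writing $(\cdot)_s$ for the coefficient of $z^s$, we have
\[
\vu^\tran\mP\mM_1\overline\mP\vu=\frac{z_1^{1-N}}{N}\sum_s(\phi^2\alpha^2)_sf_s .
\]
The conditional expectation of the sum is $\kappa(\widetilde f_{2m}-2\widetilde f_{2m+g}+\widetilde f_{2m+2g})$. Therefore
\begin{equation}\label{eq:second}
|\widetilde f_{2m}-2\widetilde f_{2m+g}+\widetilde f_{2m+2g}|\le C(n/g)\Theta(\tau)\qquad(0\le m\le N-2g).
\end{equation}

\paragraph{Removing the affine part.} Put $\theta_i=(ig-N+1)/n$ for $0\le ig\le2N-2g$. Let $\lambda$ be the affine function with $\lambda(\theta_i)=\widetilde f_{ig}$ for $i=0,1$. Since $g$ is even, we may sum \eqref{eq:second} twice to obtain $|\widetilde f_{ig}-\lambda(\theta_i)|\le C(n/g)^3\Theta$.

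By Markov's inequality for polynomials, $F(\tau,\cdot)$ has Lipschitz constant at most $CD^2\Lambda$, and hence so does $\lambda$. As $n-N\le g$, every $\xi\in[-1,1]$ is within $Cg/n$ of some $\theta_i$. Thus
\[
\sup_{|\xi|\le1}|F(\tau,\xi)-\lambda(\xi)|\le CD^{15}\Theta+CD^{-3}\Lambda .
\]
Because $F(\tau,0)=\partial F(\tau,0)=0$, the value and the averaged derivative of $\lambda-F(\tau,\cdot)$ at zero are $\lambda(0)$ and $\lambda'(0)$. Markov's inequality bounds them by $CD^2$ times the last supremum. Hence $\Lambda\le CD^{17}\Theta+C\Lambda/D$, which proves \eqref{eq:one}.

\paragraph{Summing over the sources.} The matrices $\mP$ and $\mM_k$ depend only on the locations. Averaging first over the amplitudes gives
\[
\E\Big\|\sum_kd_k\mP\mM_k\overline\mP\Big\|_{\mathsf F}^2\ge\Var(d_1)\sum_k\E\fro{\mP\mM_k\overline\mP}^2\ge\frac rK\int_\T\Theta(\tau)^2d\tau\ge nD^{-C}\|F\|_{L^2}^2 .
\]
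Let $(F_i)$ be an $L^2$ orthonormal basis of $\calP_{2D}^0$, which has $\calO(D^2)$ elements. Put $\mA_i=\calH(\Op(F_i)\vx^\natural)$ and $\Gamma_{ij}=\tr(\mA_i^\tranH\mP\mA_j\overline\mP)$. We have shown that $\E\bm\Gamma\succeq nD^{-C}\bm I$.

Replacing one source changes $\mP$ by at most $2$ in nuclear norm, because removing or adding a column changes it by a projector of rank at most one. Lemmas \ref{lem:calc} and \ref{lem:conc} then give $\E\fro{\bm\Gamma-\E\bm\Gamma}^2\le nD^C$. With high probability $\fro{\bm\Gamma-\E\bm\Gamma}\le n^{3/4}$, and so $\bm\Gamma\succeq\frac12nD^{-C}\bm I$. Lemma \ref{lem:calc}(a) converts the $L^2$ norm to the uniform norm. \qed

\subsection{Proof of Lemma \ref{lem:extract}}
Lemma \ref{lem:count} and Markov's inequality show that $\sigma_r(\mV)\ge n^{-C}$ with high probability. Then $\sigma_r(\mZ^\natural)\ge n^{-C}$. Also $|z_k-z_l|\ge n^{-C}$ for $k\ne l$, because $\sigma_r(\mV)\le\|\va_k-\va_l\|_2\le N|z_k-z_l|$.

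If $E_D$ is at most a sufficiently high power of $1/n$, then $\sigma_r(\mU^\tranH\mZ^\natural)\ge\sigma_r(\mZ^\natural)-2E_D\ge n^{-C}$. So $\mX=\mU^\tranH\mV$ is invertible, with $\|\mX\|,\|\mX^{-1}\|\le n^C$. Replacing $\vx^D$ by $\vx^\natural$ in \eqref{eq:pencil}, while keeping $\mU$, gives exactly $\mX\diag(z_k)\mX^{-1}$. The replacement changes the matrix by at most $n^CE_D$, since both matrices whose pseudoinverses are taken have full row rank and least singular value at least $n^{-C}$.

Conjugate by $\mX$ and apply Gershgorin's theorem. The discs are disjoint, so after relabeling $|\widehat z_k-z_k|\le n^CE_D$. The matrix and the right side of the final least squares problem then differ by at most $n^CE_D$ from those of the consistent system $\sqrt N\,\mV\bm d=(x^\natural_j)_{0\le j<N}$. The bound on $\sigma_r(\mV)$ gives $|\widehat d_k-d_k|\le n^CE_D$. \qed

\subsection{Proof of Proposition \ref{prop:low}}
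Since the amplitudes are real, $x^\natural_{-j}=\overline{x^\natural_j}$, so the noiseless samples amount to $2n+1$ real numbers in $[-r,r]$. Let the noise round each of them to the nearest multiple of $\sigma=\exp(-n^c)/3$. Then $\nu\le\exp(-n^c)$, and the data take at most $(3r/\sigma)^{2n+1}$ values. The allowed error is at most $\beta=2n^C\exp(-n^c)$. Any fixed output is within $\beta$ of the sources, up to relabeling, with probability at most $r!\,(4K\beta^2)^r$. The probability of success is therefore at most
\[
(3r/\sigma)^{2n+1}\,r!\,(4K\beta^2)^r=\exp\big(-(2r-2n-1)n^c+\calO(n\log n)\big),
\]
which tends to zero. \qed

\subsection{Auxiliary Lemmas}\label{sec:aux}
\begin{lemma}\label{lem:approx}
If $K\le D^{1/8}$ and $D$ is large, there are $G^\circ,q^\circ\in1+\calP_D^0$ such that $\sn{G-G^\circ}$ and $\sn{1/G-q^\circ}$ are at most $e^{-\sqrt D}$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, $|G|\ge1/(2K)$ on the complex neighborhood of radius $cK^{-3}$ of each half of the domain. There both $G$ and $1/G$ are holomorphic and bounded by $2K$. Their Fourier--Chebyshev coefficients of order $(m,l)$ are therefore at most $CK\exp(-c(|m|+l)/K^3)$, by Bernstein's theorem \cite{devore}. Truncation at degree $D$ gives polynomials $F_\pm$ on the two halves, whose error in the $C^1$ norm is at most $D^C\exp(-cD^{5/8})$. Subtract from $F_\pm$ the function
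\[
F_\pm(\tau,0)-1+\tfrac12\xi\,\big(\partial_\xi F_+(\tau,0)+\partial_\xi F_-(\tau,0)\big).
\]
This restores continuity and the normalization. The correction is of the same order as the error, because $G$ and $1/G$ both satisfy Assumption \ref{as:psf}(iii).
\end{proof}

\begin{lemma}\label{lem:calc}
Let $F,F'\in\calP_{2D}$.
\begin{enumerate}
\item[(a)] $F$ has Lipschitz constant at most $CD^2\sn F$, and $\sn F\le D^C\|F\|_{L^2}$.
\item[(b)] $\hn{\Op(F)\vv}\le D^C\sn F\hn\vv$. If $v_j=z^j$ with $|z|=1$, then $\|\calH(\calS^s\Op(F)\vv)\|_*\le D^C\sn F$ for all $s$.
\item[(c)] $\hn{(\Op(F)\Op(F')-\Op(FF'))\vv}\le D^Cn^{-1/2}\sn F\sn{F'}\hn\vv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) consists of the inequalities of Bernstein, Markov and Nikolskii \cite{devore}, applied in each variable. For a $4$-periodic Lipschitz function $f$, split its Fourier series at frequency $1+\mathrm{Lip}(f)/\sn f$ and apply the Cauchy--Schwarz inequality. This gives
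\begin{equation}\label{eq:wiener}
\sum_l|\widehat f(l)|\le C\Big(\sn f+\sqrt{\sn f\,\mathrm{Lip}(f)}\Big).
\end{equation}
Applied to each $F_m$, it expresses $\Op(F)$ as a combination of modulated shifts whose coefficients have absolute sum at most $D^C\sn F$. Each modulated shift preserves $\hn\cdot$, and sends $(z^j)$ to a sequence whose Hankel matrix has rank one and norm one. This proves (b).

For (c), the $j$th entry of the difference is
\[
\sum_{m,m'}F_m(j/n)\big[F'_{m'}((j+m)/n)-F'_{m'}(j/n)\big]v_{j+m+m'} .
\]
As a function of $j/n$, each coefficient is bounded by $D^Cn^{-1}\sn F\sn{F'}$ and has Lipschitz constant at most $D^C\sn F\sn{F'}$. Apply \eqref{eq:wiener} again.
\end{proof}

\begin{lemma}\label{lem:conc}
For $u\ge e$, $\Prob(\|\mV\|^2\ge u)\le N(e/u)^u$. Moreover, let $\mA_1,\dots,\mA_4$ be functions of the sources with $\|\mA_i\|\le\lambda(1+\|\mV\|^2)$. Suppose that replacing one source changes each $\mA_i$ by at most $\lambda$ in nuclear norm. Then
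\[
\Var\,\tr(\mA_1\mA_2\mA_3\mA_4)\le Cn\lambda^8\log^6n .
\]
\end{lemma}

\begin{proof}
The matrix $\mV\mV^\tranH$ is a sum of $r$ independent projectors of rank one, and its mean is $(r/N)\bm I\preceq\bm I$. The first claim is the matrix Chernoff inequality \cite{tropp} for this sum. It implies $\E(2+\|\mV\|^2)^6\le C\log^6n$. Replacing one source increases $\|\mV\|^2$ by at most one, so by telescoping it changes the trace by at most $4\lambda^4(2+\|\mV\|^2)^3$. The Efron--Stein inequality \cite{blm} bounds the variance by half the sum, over the $r$ sources, of the mean squared changes under independent replacement.
\end{proof}

\section{Conclusion}\label{sec:end}
For random point sources, an unknown and analytically varying family of PSFs can be recovered together with the sources, in polynomial time, at every fixed oversampling of Prony's bound. No subspace is needed, and for real amplitudes the threshold is the same as when the PSFs are known. The result is asymptotic: the exponent $c_0$ given by the proof is small, and we have not tested the algorithm numerically.

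Several questions remain open. One is the largest PSF width that a polynomial-time method can handle at this density. Others are the treatment of nulls in the transfer function and the extension to two dimensions, where the Fej\'er--Riesz factorization is not available. For complex amplitudes, a count of real parameters suggests that $3r/2$ samples may suffice, which our argument does not reach.

\end{document}
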